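# A Göttsche formula for orbifold surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite subgroup $G\subset GL_2(\mathbb C)$ we prove a product formula for the Betti numbers of the $G$-fixed loci in the Hilbert schemes of points of the plane. The case $G=\frac13(1,1)$ is a 2009 conjecture of Gusein-Zade, Luengo and Melle-Hernández. A product formula for abelian groups was conjectured by Johnson. We deduce a Göttsche formula, in the Grothendieck ring of varieties, for smooth orbifold surfaces with arbitrary stabilizers.

## 1. Introduction

Let $V=\mathbb C^2$ and $H^n=\operatorname{Hilb}^n(V)$. Let $H^n_0\subset H^n$ be the locus of subschemes supported at the origin. For a finite group $G\subset GL(V)$, the smooth varieties $(H^n)^G$ are the Hilbert schemes of points of the orbifold $[V/G]$.

We write $P_t(Y)=\sum_i b_i(Y)t^{i/2}$, $\mathbb L=[\mathbb A^1]\in K_0(\mathrm{Var}_{\mathbb C})$ and $f_k=\prod_{i\ge1}(1-q^{ki})$. If a linear map $g$ of finite order has eigenvalues $e^{2\pi i\alpha_j}$ with $0\le\alpha_j<1$, we call the $\alpha_j$ its *exponents* and put $\operatorname{age}(g)=\sum_j\alpha_j$.

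### Previous results

For trivial $G$ the Betti numbers are due to Ellingsrud and Strømme [ES]. Göttsche extended their formula to all smooth surfaces [G1, G2]. For $G\subset SL_2$ the fixed loci are unions of Nakajima quiver varieties and the answer is known; see [GLM2] for cyclic groups and [Ku, BG] in general. Fixed loci of one-dimensional tori were computed by Buryak and Feigin [BF] and by Buryak, Feigin and Nakajima [BFN].

Much less is known for finite groups not contained in $SL_2$. For $\mu_3$ acting by scalars, Gusein-Zade, Luengo and Melle-Hernández [GLM2] conjectured that

$$
\sum_{n\ge0}[(H_0^n)^{\mu_3}]\,q^n=\prod_{m\ge1}\frac1{(1-\mathbb L^{m-1}q^{3m-2})(1-\mathbb L^{m}q^{3m-1})(1-\mathbb L^{m-1}q^{3m})}. \tag{1}
$$

Johnson conjectured an extension to all abelian groups and proved it asymptotically, that is, for cohomological degrees small relative to $n$. His work is unpublished. I rely on the account in [CR] and on my recollection of his lecture slides; the idea that ages govern the exponents is his. Castro and Ross [CR] proved that (1) predicts the top Betti number correctly.

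Bejleri and Zaimi [BZ] studied the components on which $\mathcal O_Z$ is a multiple of the regular representation of a cyclic group. Recently Gao [Ga] gave a product formula for the contribution of a stacky curve on an orbifold surface, and identified the stacky points as the remaining difficulty.

To my knowledge, no product formula for these Betti numbers has been proved for any $G\not\subset SL_2$ acting freely outside the origin.

### New results

Put $\Gamma=G\cap SL(V)$. A *$\Gamma$-core* is an isolated point of $\bigsqcup_{n\ge0}(H^n)^\Gamma$. Define

$$\Theta_G(q)=\sum_C q^{|C|},$$

where $C$ runs over the $G$-invariant $\Gamma$-cores and $|C|$ is the length. If $\Gamma=1$, then $\Theta_G=1$.

**Theorem A.** *Let $G\subset GL_2(\mathbb C)$ be any finite subgroup. Then $(H^n)^G$ has no odd rational cohomology, and*

$$
\sum_{n\ge0}P_t\big((H^n)^G\big)q^n=\Theta_G(q)\prod_{[g]}\ \prod_{\substack{m\in\mathbb Z\\ m>\operatorname{age}(g)}}\frac1{1-t^{m-1}q^{|G|(m-\operatorname{age}(g))}}, \tag{2}
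$$

*where $[g]$ runs over the conjugacy classes of $G$. Setting $t=\mathbb L$ gives $\sum_n[(H^n_0)^G]q^n$ in $K_0(\mathrm{Var}_{\mathbb C})[[q]]$.*

*The prefactor is also an explicit product:*

$$
\Theta_G(q)=\Phi_{\bar G}(q)\prod_{[g]}\prod_{m>\operatorname{age}(g)}\big(1-q^{|G|(m-\operatorname{age}(g))}\big). \tag{3}
$$

*Here $\bar G$ is the image of $G$ in $PGL_2$. If $\bar G$ is cyclic, $\Phi_{\bar G}=1/f_1$. Otherwise $\bar G$ is a polyhedral group of type $(p_1,p_2,p_3)=(2,2,k)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and with $b=2|\bar G|$,*

$$\Phi_{\bar G}=\frac{f_2^2\,f_b}{f_1\,f_{b/p_1}f_{b/p_2}f_{b/p_3}} .$$

For the scalar group $\mu_3$ we have $\Gamma=1$ and the ages are $0,\frac23,\frac43$. So (2) proves conjecture (1). It also agrees with the computer expansions for $\frac14(1,1)$ and $\frac15(1,2)$ in [GLM2]. As a non-abelian example, the reflection group $S_3$ gives

$$\frac{f_2^2f_3f_{12}}{f_1f_4f_6}\prod_{m\ge1}\frac1{(1-t^{m-1}q^{6m-3})(1-t^{m-1}q^{6m})(1-t^mq^{6m})}.$$

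An *orbifold surface* $\mathcal X$ is a smooth, separated, connected, two-dimensional Deligne–Mumford stack of finite type over $\mathbb C$, with trivial generic stabilizer and quasi-projective coarse space $X$. At $x\in X$ it has a formal chart $[\widehat V/G_x]$ with $G_x\subset GL_2$.

A zero-dimensional closed substack has *degree* $\sum_x\ell_x/|G_x|$, where $\ell_x$ is its length in the chart at $x$. Substacks of degree $\nu$ form a smooth quasi-projective scheme $\operatorname{Hilb}^\nu(\mathcal X)$, which is projective if $X$ is ([OS]; see [Ga, §3]).

For a locally closed $A\subset X$, let $\operatorname{Hilb}^\nu_A(\mathcal X)$ be the locus of substacks supported over $A$. Let $I_a(A)$ be the part of the coarse space of the inertia stack that lies over $A$ and has age $a$. Its points are the pairs $(x,[g])$ with $x\in A$ and $[g]$ a conjugacy class of age $a$ in $G_x$. Put $Z_Y(T)=\sum_k[\operatorname{Sym}^kY]T^k$.

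**Theorem B.** *For every orbifold surface $\mathcal X$ and every locally closed $A\subset X$,*

$$
\sum_\nu[\operatorname{Hilb}_A^\nu(\mathcal X)]\,z^\nu=\prod_{x\in A}\Theta_{G_x}\big(z^{1/|G_x|}\big)\ \prod_{a}\ \prod_{\substack{m\in\mathbb Z\\ m>a}}Z_{I_a(A)}\big(\mathbb L^{m-1}z^{m-a}\big).
$$

*Only finitely many factors $\Theta_{G_x}$ differ from $1$.*

For projective $X$, this determines all Hodge numbers of $\operatorname{Hilb}^\nu(\mathcal X)$; see (9). In particular, it gives the Hodge numbers of $\operatorname{Hilb}^n(S)^G$ for every faithful action of a finite group $G$ on a smooth projective surface $S$.

Write $a(s)$ and $l(s)$ for the arm and leg lengths of a box $s$ of a partition.

**Corollary C.** *Let $r\ge1$ and $\alpha,\beta$ be integers with $\gcd(\alpha,\beta,r)=1$. Put $k=\gcd(\alpha+\beta,r)$ and $a_j=\{j\alpha/r\}+\{j\beta/r\}$, where braces denote fractional parts. Let $\epsilon_j=1$ if $r\mid j\beta$, and $\epsilon_j=0$ otherwise. Then*

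$$
\sum_\lambda q^{|\lambda|}\,t^{\#\{s\in\lambda\,:\ \alpha l(s)\equiv\beta(a(s)+1)\bmod r\}}
=\frac{f_k^k}{f_1}\prod_{j=0}^{r-1}\prod_{\substack{m\in\mathbb Z\\ m>a_j}}\frac1{1-t^{m-1+\epsilon_j}q^{r(m-a_j)}} .
$$

The case $r=3$, $\alpha=\beta=1$ is the combinatorial conjecture stated in [CR]. The statistic of [BF] is obtained by replacing the congruence with an equation.

These formulas sum over all components of a given length or degree. We do not claim a product formula for the individual components considered in [BZ] and [Ga].

### The method

The key idea comes from [BF, §2]. Buryak and Feigin first take fixed points of the subgroup that preserves the symplectic form, which gives quiver varieties. The remaining group scales the form with weight one. Tangent weights then come in pairs $w$ and $1-w$, and none lies strictly between $0$ and $1$. This determines the ranks of all the attracting bundles.

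A finite group has no attracting bundles, but the same pairing determines the *age* of each fixed component from its dimension. The Poincaré polynomial of the fixed locus is therefore one twisted sector of an orbifold $E$-function. We isolate that sector and compute it by the McKay correspondence.

Computing Göttsche-type formulas through orbifold invariants of symmetric and wreath products is an older idea [G3, WZ]. There it is applied to the whole Hilbert scheme rather than to a fixed locus.

## 2. Results used

Let $E(Y)=E(Y;u,v)$ be the Hodge–Deligne polynomial of the compactly supported cohomology of $Y$.

**(F1) Hilbert schemes** [N2, Ch. 1]. The variety $H^n$ is smooth and irreducible, and the Hilbert–Chow morphism $H^n\to\operatorname{Sym}^nV$ is projective. The standard symplectic form on configurations of distinct points extends to a symplectic form $\Omega$ on $H^n$. Consequently $g^*\Omega=\det(g)\,\Omega$ for $g\in GL(V)$.

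**(F2) Quiver varieties.** Let $\Gamma\subset SL(V)$ be finite. For a virtual representation $\beta$ of $\Gamma$, put

$$d(\beta)=\langle1,\beta\rangle-\tfrac12\langle(2-V)\beta,\beta\rangle,$$

where $\langle\,,\rangle$ is the inner product of characters. The variety $M(\beta)$ of $\Gamma$-invariant ideals $I$ with $[\mathbb C[V]/I]=\beta$ is nonempty exactly when $d(\beta)\ge0$. It is then smooth and connected, of dimension $2d(\beta)$.

For $\Gamma=1$ this is (F1). Otherwise $M(\beta)$ is the affine quiver variety with framing $\Lambda_0$; see [Ku]. Connectedness is in [CB, §1]. The dimension formula is in [N1], as is the fact that $M(\beta)\neq\emptyset$ exactly when $\Lambda_0-\beta$ is a weight of the basic representation. Those weights are listed in [Ka, §12.6].

**(F3) The McKay correspondence** [Ba, Theorem 7.5]. Let a finite group $K$ act on a smooth quasi-projective variety $Y$, freely in codimension one. The stringy $E$-function of the quotient is

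$$E_{\rm st}(Y/K)=\sum_{[h]}\sum_F(uv)^{\operatorname{age}(h,F)}E(F).$$

Here $[h]$ runs over the conjugacy classes of $K$, and $F$ runs over the components of $Y^h/C_K(h)$. The age is that of $h$ on the tangent space of $Y$ at a point over $F$.

The function $E_{\rm st}$ is defined from the discrepancies on any log resolution. So $E_{\rm st}(Y_1)=E_{\rm st}(Y_2)$ whenever $f\colon Y_1\to Y_2$ is a proper birational morphism of log terminal varieties with $K_{Y_1}=f^*K_{Y_2}$.

**(F4) Semiprojective varieties** [HR, §1]. Let $F$ be a smooth quasi-projective variety with a $\mathbb C^*$-action. Suppose that $F^{\mathbb C^*}$ is proper and that $\lim_{s\to0}sx$ exists for all $x\in F$. Let $F_0$ be the locus where $\lim_{s\to\infty}sx$ exists. Then $F_0$ is projective, restriction $H^*(F,\mathbb Q)\to H^*(F_0,\mathbb Q)$ is an isomorphism, and $H^i(F,\mathbb Q)$ is pure of weight $i$.

For connected $F$, Poincaré duality then gives

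$$
E(F_0)=\sum_{i,j}(-1)^{i+j}h^{i,j}\big(H^{i+j}(F)\big)u^iv^j=(uv)^{\dim F}E(F;u^{-1},v^{-1}). \tag{4}
$$

**(F5) Euler characteristics** [BG, Theorem 1.2]. For finite $G\subset SL_2$, we have $\sum_n\chi((H^n)^G)q^n=\Phi_{\bar G}(q)$.

**(F6) The power structure** [GLM1]. For varieties $A,B_1,B_2,\dots$, the coefficient of $T^n$ in $(1+\sum_i[B_i]T^i)^{[A]}$ is the class of the space of finite subsets of $A$ labelled by points of $\bigsqcup_iB_i$, with the indices $i$ summing to $n$. This operation is multiplicative in the series and commutes with $T\mapsto T^k$. It satisfies $(1-\mathbb L^jT)^{-[A]}=Z_A(\mathbb L^jT)$.

## 3. Fixed loci on symplectic resolutions

Fix $N\ge1$ and put $\zeta=e^{2\pi i/N}$. The choice of this particular primitive root is essential.

Let $(U,\omega)$ be a symplectic vector space of dimension $2d>0$. For $h\in GL(U)$ of finite order with $h^*\omega=\zeta\omega$, define

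$$e(h)=\tfrac12\,\#\{\text{exponents of }h\text{ in the open interval }(0,1/N)\},$$

counting with multiplicity.

**Lemma 3.1.** *We have*

$$\operatorname{age}(h)+\dim U^h=d(1+1/N)-e(h).$$

*If $h^N=1$, then $e(h)=0$.*

*Proof.* The form $\omega$ pairs the eigenspace of exponent $\alpha$ perfectly with the eigenspace of exponent $\alpha'=\{1/N-\alpha\}$.

If $N=1$, this gives $\operatorname{age}(h)=e(h)$ and $\dim U^h=2d-2e(h)$, and the formula follows.

Let $N\ge2$. Then $\alpha+\alpha'=1/N$ if $0\le\alpha\le1/N$, and $\alpha+\alpha'=1+1/N$ otherwise. The exponents $0$ and $1/N$ both have multiplicity $\dim U^h$. So exactly $2\dim U^h+2e(h)$ exponents lie in $[0,1/N]$. Summing $\alpha+\alpha'$ over all $2d$ exponents gives

$$2\operatorname{age}(h)=2d(1+1/N)-2\dim U^h-2e(h).$$

Finally, if $h^N=1$, all exponents lie in $\frac1N\mathbb Z$, so $e(h)=0$. ∎

**Theorem 3.2.** *Let $\widetilde W\subset GL(U)$ be a finite group with $h^*\omega=\kappa(h)\omega$ for a surjective character $\kappa\colon\widetilde W\to\mu_N$. Put $W=\ker\kappa$, so that $\mu_N$ acts on $U/W$.*

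*Let $M$ be a smooth connected quasi-projective variety with a $\mu_N$-action and a symplectic form $\Omega$ such that $\zeta^*\Omega=\zeta\,\Omega$. Suppose there is a proper birational $\mu_N$-equivariant morphism $M\to U/W$. Then*

$$
\sum_F(uv)^{-\dim F}E(F)=\sum_{[h]:\ \kappa(h)=\zeta}(uv)^{-e(h)},
$$

*where $F$ runs over the components of $M^{\mu_N}$ and $[h]$ over conjugacy classes of $\widetilde W$.*

*Proof.* Choose an integer $s\ge2$ with $d+s\equiv1\pmod N$. Let $\mu_N$ act on $\mathbb C^s$ by scalars, and let $\widetilde W$ act on it through $\kappa$. This extra factor will separate the twisted sectors. We obtain a proper birational morphism

$$f\colon Y_1=(M\times\mathbb C^s)/\mu_N\longrightarrow Y_2=(U\times\mathbb C^s)/\widetilde W.$$

*Step 1: both actions are free in codimension one.* An element with nontrivial image in $\mu_N$ fixes only the origin of $\mathbb C^s$, and $s\ge2$. A nontrivial element of $W$ is symplectic of finite order, so its fixed subspace has positive even codimension.

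*Step 2: $f$ is crepant.* Let $\eta$ be the standard volume form on $\mathbb C^s$. An element with image $\zeta^j$ in $\mu_N$ multiplies the volume form $\Omega^d\wedge\eta$, respectively $\omega^d\wedge\eta$, by

$$\zeta^{j(d+s)}=\zeta^j. \tag{5}$$

The $N$-th tensor powers of these forms are invariant. By Step 1 they trivialize $NK_{Y_1}$ and $NK_{Y_2}$.

The $f$-exceptional divisor $N(K_{Y_1}-f^*K_{Y_2})$ is therefore the divisor of a rational function. On the normal variety $Y_2$, this function has no zeros or poles in codimension one, so it is a unit. Hence the divisor is zero, and $E_{\rm st}(Y_1)=E_{\rm st}(Y_2)$.

*Step 3: extraction of one sector.* Expand both sides by (F3). By (5), an element with image $\zeta^j$ has age congruent to $j/N$ modulo $\mathbb Z$ at each of its fixed points. Its contribution lies in $(uv)^{j/N}\mathbb Z[u^{\pm1},v^{\pm1}]$.

The sum of these subgroups over $j\in\mathbb Z/N$ is direct. So the contributions with $j\equiv1$ on the two sides are equal.

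In these contributions, $\mathbb C^s$ supplies the factor $(uv)^{s/N}$. For $N\ge2$ the factor comes from the age, and for $N=1$ it is $E(\mathbb C^s)$. Also $E(U^h/C_{\widetilde W}(h))=(uv)^{\dim U^h}$, since this is a finite quotient of a vector space. Cancelling $(uv)^{s/N}$ gives

$$\sum_F(uv)^{\operatorname{age}(\zeta,F)}E(F)=\sum_{[h]:\ \kappa(h)=\zeta}(uv)^{\operatorname{age}(h)+\dim U^h},$$

with ages now computed on $M$ and on $U$.

*Step 4: the ages.* For $p\in F$, the action of $\zeta$ on $T_pM$ has order dividing $N$, scales $\Omega_p$ by $\zeta$, and has fixed space $T_pF$. Lemma 3.1 gives

$$\operatorname{age}(\zeta,F)=d(1+1/N)-\dim F.$$

Apply Lemma 3.1 also to each $h$ on the right, and cancel $(uv)^{d(1+1/N)}$. ∎

## 4. The components of the $\Gamma$-fixed locus

From now on $G\subset GL(V)$ is finite, $\Gamma=G\cap SL(V)$ and $N=[G:\Gamma]$. The determinant identifies $G/\Gamma$ with $\mu_N$.

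Let $\delta$ be the regular representation of $\Gamma$. Since $V$ is self-dual as a $\Gamma$-module and $(2-V)\delta=0$, we have $d(\beta+\delta)=d(\beta)+1$.

By (F2), the $\Gamma$-cores correspond bijectively to the classes $\beta$ with $d(\beta)=0$. The connected components of $\bigsqcup_n(H^n)^\Gamma$ are thus the varieties

$$M(C,d):=M([\mathcal O_C]+d\delta)\subset H^{|C|+d|\Gamma|},$$

indexed without repetition by a core $C$ and an integer $d\ge0$. The dimension of $M(C,d)$ is $2d$.

The scalars $\mathbb C^*$ form a connected group commuting with $\Gamma$, so they fix every core. Hence cores are supported at the origin.

For $g\in G$ we have $gM(C,d)=M(gC,d)$. Therefore

$$
\bigsqcup_n(H^n)^G=\bigsqcup_{C\ G\text{-invariant}}\ \bigsqcup_{d\ge0}M(C,d)^{\mu_N}. \tag{6}
$$

Since $\Gamma$ is finite and preserves $\Omega$, the restriction of $\Omega$ to $M(C,d)$ is symplectic. If $C$ is $G$-invariant, this restriction satisfies $\zeta^*\Omega=\zeta\,\Omega$ by (F1).

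**Lemma 4.1.** *If $C$ is a $G$-invariant core, there is a proper birational $\mu_N$-equivariant morphism $\pi\colon M(C,d)\to\operatorname{Sym}^d(V/\Gamma)$.*

*Proof.* Put $n=|C|+d|\Gamma|$ and define

$$\iota\colon\operatorname{Sym}^d(V/\Gamma)\to\operatorname{Sym}^nV,\qquad \sum_i[\Gamma x_i]\longmapsto|C|\,[0]+\sum_i\sum_{\gamma\in\Gamma}[\gamma x_i].$$

This morphism is finite, injective and $G$-equivariant. Its source is normal, so it is the normalization of its image.

Let $B\subset\operatorname{Sym}^d(V/\Gamma)$ be the open set of collections of $d$ distinct orbits in $V\setminus\{0\}$. These orbits are free. Taking their union with $C$ defines an injective morphism $\phi\colon B\to M(C,d)$. Both varieties are irreducible of dimension $2d$, so $\phi$ is birational.

The composite of $\phi$ with the Hilbert–Chow morphism is $\iota|_B$. So the Hilbert–Chow morphism maps $M(C,d)$ properly onto the image of $\iota$. Since $M(C,d)$ is normal, this map lifts to a proper morphism $\pi$ to the normalization.

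We have $\pi\phi=\mathrm{id}_B$, so $\pi$ is birational. It is equivariant because $\iota$ is injective and equivariant. ∎

We can therefore apply Theorem 3.2 to $M(C,d)$ for $d\ge1$, with $U=V^d$ and

$$\widetilde W_d=\{(g_1,\dots,g_d)w\in G\wr S_d:\ \det g_1=\dots=\det g_d\}.$$

Here $\kappa$ is the common determinant. Its kernel is $W_d=\Gamma\wr S_d$, and $U/W_d=\operatorname{Sym}^d(V/\Gamma)$.

## 5. Counting conjugacy classes

Put $Q_0(t)=1$. For $d\ge1$ put $Q_d(t)=\sum_{[h]}t^{e(h)}$, summed over the conjugacy classes of $\widetilde W_d$ with $\kappa(h)=\zeta$.

**Proposition 5.1.**

$$\sum_{d\ge0}Q_d(t)\,T^d=\prod_{[g]}\ \prod_{m>\operatorname{age}(g)}\frac1{1-t^{m-1}T^{N(m-\operatorname{age}(g))}}.$$

*Proof.* Let $h=(g_1,\dots,g_d)w\in G\wr S_d$. If $c$ is a cycle of $w$ of length $k$, then $h^k$ acts on each copy of $V$ indexed by $c$ through an element of $G$. This *cycle product* is well defined up to conjugacy. Conjugacy classes of $G\wr S_d$ are classified by the multiset of pairs consisting of a cycle length and the class of its cycle product [JK, §4.2].

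*Step 1: the multisets that occur.* If $\kappa(h)=\zeta$, the cycle product of a $k$-cycle has determinant $\zeta^k$. Conversely, every element of $G$ of determinant $\zeta^k$ is a product of $k$ elements of determinant $\zeta$. So exactly the multisets satisfying this determinant condition occur.

*Step 2: each multiset gives a single class of $\widetilde W_d$.* Let $h,h'\in\kappa^{-1}(\zeta)$ be conjugate in $G\wr S_d$. Since $S_d\subset W_d$, we may assume that $h'=yhy^{-1}$ with $y=(y_1,\dots,y_d)\in G^d$.

The entries of $h'$ are $y_ig_iy_{w^{-1}(i)}^{-1}$. Taking determinants shows that $\det y_i$ is constant on each cycle $c$, say equal to $\zeta^{j_c}$.

Let $h_c$ act as $h$ on the copies of $V$ indexed by $c$, and as the identity on the others. It commutes with $h$. The element $y\prod_ch_c^{-j_c}$ lies in $W_d$ and conjugates $h$ to $h'$.

*Step 3: the contribution of one cycle.* The function $e$ is additive over cycles. Consider a $k$-cycle and write its cycle product as $g^{-1}$. Let $a,b\in[0,1)$ be the exponents of $g$. The condition $\det g^{-1}=\zeta^k$ says that

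$$m:=a+b+k/N$$

is an integer. Since $\operatorname{age}(g)\in\frac1N\mathbb Z$, the allowed pairs $(k,[g])$ correspond bijectively to pairs $(m,[g])$ with $m\in\mathbb Z$ and $m>\operatorname{age}(g)$. Under this bijection, $k=N(m-\operatorname{age}(g))$.

On the block $V^k$ of this cycle, $h$ has characteristic polynomial $\det(x^k-g^{-1})$. Its exponents, modulo $\mathbb Z$, are therefore $(i-a)/k$ and $(i-b)/k$ for $i\in\mathbb Z/k$.

The exponents of the first kind in $(0,1/N)$ correspond to the integers $i$ with

$$a<i<a+k/N=m-b.$$

These are $i=1,\dots,m-1$. The second kind gives the same count. So the cycle contributes $m-1$ to $e(h)$.

Summing over all multisets gives the product. ∎

## 6. The punctual classes are polynomials in $\mathbb L$

For non-abelian $G$, the diagonal torus no longer commutes with $G$, so the usual cell decomposition is unavailable. We use a recursion instead. It is a variant of the Grassmannian-bundle argument in [N3].

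**Proposition 6.1.** *For every finite $G\subset GL(V)$ and every $n$, the class $[(H_0^n)^G]$ lies in $\mathbb Z[\mathbb L]$.*

*Proof.* Let $R=\mathbb C[V]$ and let $\mathfrak m$ be the ideal of the origin. For representations $\rho,\sigma$ of $G$, let $S(\rho,\sigma)$ be the locally closed subvariety of $G$-invariant ideals $I$, with $R/I$ supported at the origin, such that

$$R/I\cong\rho,\qquad (I:\mathfrak m)/I\cong\sigma .$$

It suffices to show that every $[S(\rho,\sigma)]$ lies in $\mathbb Z[\mathbb L]$.

Put $D=\Lambda^2V^*$. For $I\ne R$, the Koszul complex of $R/I$ has homology $\mathbb C$, $I/\mathfrak mI$ and $\sigma\otimes D$ in degrees $0$, $1$ and $2$. So on $S(\rho,\sigma)$ the representation $I/\mathfrak mI$ has the constant class

$$\gamma(\rho,\sigma)=1+\sigma D-\rho\,(1-V^*+D).$$

This formula also holds for $I=R$. The spaces $(I:\mathfrak m)/I$ and $I/\mathfrak mI$ form $G$-equivariant vector bundles on $S(\rho,\sigma)$, since they are a kernel and a cokernel of bundle maps of constant rank.

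If $\sigma$ and $\tau$ contain the irreducible representations with multiplicities $\sigma_i$ and $\tau_i$, put

$$\binom\sigma\tau=\prod_i[\operatorname{Gr}(\tau_i,\sigma_i)]\in\mathbb Z[\mathbb L].$$

Fix $\rho$ and a nonzero subrepresentation $\tau$ of $\rho$. Consider the variety of pairs of invariant punctual ideals $(I,J)$ with

$$\mathfrak mJ\subset I\subset J,\qquad R/I\cong\rho,\qquad J/I\cong\tau.$$

Given $I$, choosing $J$ means choosing a subrepresentation of $(I:\mathfrak m)/I$ isomorphic to $\tau$. Given $J$, choosing $I$ means choosing a quotient of $J/\mathfrak mJ$ isomorphic to $\tau$. Over each stratum, both projections are Zariski locally trivial, with products of Grassmannians as fibres. Computing the class in these two ways gives

$$
[S(\rho,\tau)]+\sum_{\sigma\supsetneq\tau}\binom\sigma\tau[S(\rho,\sigma)]
=\sum_{\sigma'}\binom{\gamma(\rho-\tau,\sigma')}{\tau}[S(\rho-\tau,\sigma')],
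$$

where the sums run over nonempty strata.

Now use induction on $\dim\rho$ and, for fixed $\rho$, descending induction on $\dim\tau$. The variety $S(0,0)$ is a point. For $\rho\ne0$ the socle is nonzero, so $S(\rho,0)$ is empty. The displayed identity handles every other stratum. ∎

## 7. Proof of Theorem A

Let $F$ be a component of $(H^n)^G$. The scalars act on $F$. Since the Hilbert–Chow morphism is projective, $F$ satisfies the hypotheses of (F4), and $F_0=F\cap H^n_0$.

Let $C$ be a $G$-invariant core, let $d\ge1$, and put $n=|C|+d|\Gamma|$. Apply Theorem 3.2 to $M(C,d)$ as in Section 4, and replace $u,v$ by their inverses. By (4),

$$
E\big(M(C,d)^G\cap H_0^n\big)=\sum_{i,j}(-1)^{i+j}h^{i,j}\big(H^{i+j}(M(C,d)^G)\big)u^iv^j=Q_d(uv). \tag{7}
$$

This also holds for $d=0$, when $M(C,0)$ is a point.

By purity, the middle expression in (7) accounts for all the cohomology, and no cancellation occurs in it. So the odd cohomology vanishes, and

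$$P_t\big(M(C,d)^G\big)=Q_d(t). \tag{8}$$

In particular, this polynomial does not depend on $C$. By (6) and (8),

$$\sum_nP_t\big((H^n)^G\big)q^n=\Theta_G(q)\sum_{d\ge0}Q_d(t)\,q^{d|\Gamma|}.$$

Proposition 5.1 and the equality $N|\Gamma|=|G|$ now give (2).

By Proposition 6.1, $[(H_0^n)^G]=p(\mathbb L)$ for some polynomial $p$. Then $p(uv)=E((H^n_0)^G)$, so (6)–(8) show that $p(t)=P_t((H^n)^G)$. This proves the statement in $K_0(\mathrm{Var}_{\mathbb C})$.

It remains to prove (3). Let $G'\subset SL_2$ be the preimage of $\bar G$. Then $G\cdot\mathbb C^*=G'\cdot\mathbb C^*$. Passing to $\mathbb C^*$-fixed points preserves Euler characteristics, so

$$\chi\big((H^n)^G\big)=\chi\big((H^n)^{G\cdot\mathbb C^*}\big)=\chi\big((H^n)^{G'}\big).$$

By (F5), the left side of (2) at $t=1$ is $\Phi_{\bar G}(q)$. Solving for $\Theta_G$ gives (3). ∎

## 8. Proof of Theorem B

A nontrivial element of finite order in $SL_2$ fixes only the origin. So $G_x\cap SL_2\ne1$ for only finitely many $x$, and $\Theta_{G_x}=1$ at all other points.

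Suppose $A$ is the disjoint union of a closed subset and its complement. Then both sides of the theorem factor accordingly. On the left, this follows by splitting a substack according to its support. On the right, it follows from the multiplicativity of $Z_Y$ in $[Y]$. Both sides also depend only on a Zariski neighbourhood of $A$.

By Noetherian induction, it therefore suffices to prove the formula for some dense open subset of each irreducible $A$.

*Case 1: $A$ is a point $x$.* The formal chart at $x$ identifies the left side with

$$\sum_n[(H_0^n)^{G_x}]\,z^{n/|G_x|}.$$

The variety $I_a(A)$ is the finite set of conjugacy classes of age $a$ in $G_x$. The formula is then Theorem A.

*Case 2: $\dim A\ge1$.* In a chart at a general point of $A$, the stabilizer fixes a curve pointwise. It is therefore $\mu_r$ for some $r\ge1$, acting by $\operatorname{diag}(1,\varepsilon)$.

After shrinking $X$ and $A$, we may assume that $X$ is smooth and has étale coordinates $(x,f)$. If $r=1$, we may assume $\mathcal X=X$. If $r>1$, we may assume that $A=\{f=0\}$ is the whole stacky locus, with constant stabilizer.

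An orbifold with smooth coarse space and smooth branch divisor is the root stack along that divisor [GS]. So in both cases

$$\mathcal X=[S/\mu_r],\qquad S=\{y^r=f\}\subset X\times\mathbb A^1,$$

and $A$ lifts isomorphically to a subvariety of $S^{\mu_r}$.

For each $p\in A$, the functions $x-x(p)$ and $y-y(p)$ are equivariant local coordinates on $S$ at $p$. They identify the invariant subschemes supported at $p$ with the points of $\bigsqcup_n(H_0^n)^{\mu_r}$, algebraically in $p$.

A substack supported over $A$ is thus a finite subset of $A$ labelled by nonempty invariant punctual subschemes. This is the argument of [GLM2, Theorem 1]. By (F6) and Theorem A, the left side equals

$$
\Big(\prod_{j=0}^{r-1}\prod_{m\ge1}\frac1{1-\mathbb L^{m-1}z^{m-j/r}}\Big)^{[A]}=\prod_{j=0}^{r-1}\prod_{m\ge1}Z_A\big(\mathbb L^{m-1}z^{m-j/r}\big).
$$

This is the right side, because $\Theta_{\mu_r}=1$, we have $I_{j/r}(A)\cong A$ for $0\le j<r$, and no other ages occur. ∎

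If $X$ is projective, each $I_a(X)$ is projective with at most quotient singularities. Applying $E$ and Macdonald's formula for symmetric powers gives

$$
\sum_\nu E\big(\operatorname{Hilb}^\nu(\mathcal X)\big)z^\nu=\prod_x\Theta_{G_x}\big(z^{1/|G_x|}\big)\prod_a\prod_{m>a}\prod_{i,j}\big(1-u^{i+m-1}v^{j+m-1}z^{m-a}\big)^{-(-1)^{i+j}h^{i,j}(I_a(X))}. \tag{9}
$$

Since $\operatorname{Hilb}^\nu(\mathcal X)$ is smooth and projective, (9) gives all its Hodge numbers.

## 9. Proof of Corollary C

Let $G=\{\operatorname{diag}(\varepsilon^\alpha,\varepsilon^\beta):\varepsilon\in\mu_r\}$. It has order $r$, and $\Gamma$ has order $k$. The element $g_j$ given by $\varepsilon=e^{2\pi ij/r}$ has age $a_j$.

At the monomial ideal of a partition $\lambda$, the diagonal torus acts on the tangent space of $H^n$ with character

$$\sum_{s\in\lambda}\big(t_1^{-l(s)}t_2^{a(s)+1}+t_1^{l(s)+1}t_2^{-a(s)}\big);$$

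see [ES] or [N2, Ch. 5].

The torus commutes with $\Gamma$, so every $\Gamma$-core is a monomial ideal and hence is $G$-invariant. By the character formula, a monomial ideal is a $\Gamma$-core exactly when no hook length is divisible by $k$. Thus $\Theta_G$ is the classical generating function $f_k^k/f_1$ of $k$-cores.

Now let $\tau\in\mathbb C^*$ act by $\operatorname{diag}(\tau^{-1},\tau)$. Its tangent weights at a monomial ideal are plus and minus the hook lengths, so they are nonzero. Each component of its fixed locus is projective and torus-stable, so it contains a monomial ideal. Hence the fixed points are exactly the monomial ideals.

By properness of the Hilbert–Chow morphism, a subscheme has a limit as $\tau\to0$ exactly when it is supported on the $y$-axis. The Białynicki-Birula decomposition divides this locus in $(H^n)^G$ into affine cells, one for each partition $\lambda$ of $n$. The dimension of a cell is the number of $G$-invariant positive weights, which is

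$$\#\{s\in\lambda:\ \alpha l(s)\equiv\beta(a(s)+1)\bmod r\}.$$

Apply Theorem B with $\mathcal X=[V/G]$, $z=q^r$, and $A$ the image of the $y$-axis. The component of the inertia space over $A$ that belongs to $g_j$ is $\mathbb A^1$ if $r\mid j\beta$, and a point otherwise. Its zeta function is $(1-\mathbb L^{\epsilon_j}T)^{-1}$.

This gives the stated identity with $t=\mathbb L$. Applying $E$ gives it for an indeterminate $t$. ∎
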